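# The exact critical weights of natural quantization on parabolic geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čap and Šilhan constructed natural quantizations for AHS structures outside a finite, non-optimal set of weights. We determine the optimal set, for all irreducible bundles and all regular parabolic geometries. Outside this set, a natural quantization through order $k$ exists on every curved geometry and for every weight of the source bundle. Inside it, no quantization exists even on the flat model, except possibly for finitely many source weights. The set is given by a finite root-theoretic test, which we solve in closed form in several cases.

## 1. Introduction

A quantization is a right inverse of the principal symbol map. Lecomte and Ovsienko [LO] and Duval, Lecomte and Ovsienko [DLO] constructed projectively and conformally equivariant quantizations on flat space. Consider operators $V[t]\to W[t+\delta]$ between weighted natural bundles. The problem is to find the *critical* shifts $\delta$, for which no quantization intrinsic to the geometry exists.

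**Previous results.** The strongest results I know are the following.

- Čap and Šilhan [ČŠ] treat all curved AHS (that is, $|1|$-graded) structures and all irreducible bundles. They exclude a finite set of $\delta$ defined by coincidences of Casimir eigenvalues, and note that it is far from optimal. For related existence theorems in projective and conformal geometry see [B, H, MR].
- Šilhan [Š] obtained a smaller set for curved conformal structures and density bundles, and conjectured that it is minimal. Michel [M] proved this, and also classified the exceptional $t$ for densities on flat conformal space.
- For *flat* AHS structures and all irreducible bundles, Michel [M] proved that a quantization exists *and is unique* if and only if no invariant operator lowers the degree of symbols. This criterion gives neither non-existence nor curved existence.
- Conley and Ovsienko [CO] treat densities on the flat contact projective model, outside a set of resonant weights.
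- Kroeske [K] constructed invariant bilinear operators on parabolic geometries outside finite sets of weights. He conjectured that the excluded weights are explained by invariant linear operators, and verified this in first order and in projective geometry.

**New results.** Theorem A is a necessary and sufficient condition for natural quantization on curved parabolic geometries of any type, for arbitrary irreducible bundles. It replaces the excluded set of [ČŠ] by the optimal one and removes the restriction to $|1|$-gradings. It also extends Šilhan's existence theorem and Michel's minimality theorem from conformal densities to this generality. Theorem B shows that in Kroeske's problem only weights carrying an invariant linear operator need be excluded. Section 7 computes critical sets.

The proof first lifts a flat quantization to curved geometries for generic $t$. The lift is rational in $t$. Its poles are then removed using the quantizations of lower order.

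## 2. Statements

We use the standard notions of [ČSl]. Let $\mathfrak g=\mathfrak g_{-r}\oplus\dots\oplus\mathfrak g_r=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak p_+$ be a real semisimple $|r|$-graded Lie algebra with grading element $H$. Let $P=G_0\ltimes\exp\mathfrak p_+\subset G$ be a corresponding parabolic subgroup, and put $n=\dim\mathfrak g_-$.

A *geometry* is a Cartan geometry $(\mathcal G\to M,\omega)$ of type $(G,P)$ which is regular, meaning that its curvature function $\kappa$ has positive homogeneity. This is automatic if $r=1$. Normality is not needed.

A *module* is a finite-dimensional complex representation $V$ of $G_0$, completely reducible under $\mathfrak g_0$, on which $H$ acts by a scalar $h_V$. We let $\exp\mathfrak p_+$ act trivially and use the same letter for the associated bundle. For real bundles and real weights, complexify and take real parts. As in [ČŠ], put
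$$V[t]=V\otimes|\det \mathrm{Ad}|_{\mathfrak g_-}|^{t/n},\qquad V^\dagger=V^*[-n].$$
The formal transpose of a differential operator $V\to W$ is an operator $W^\dagger\to V^\dagger$.

Let $\mathcal U_j\subset\mathcal U(\mathfrak g_-)$ be the $(-j)$-eigenspace of $H$. The generalized Verma module
$$\mathcal M(V)=\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak p)}V^*=\bigoplus_{j\ge0}\mathcal U_j\otimes V^*$$
is graded by $j$. Call $V$ **$k$-generic** if $\mathcal M(V)$ has no nonzero singular (that is, $\mathfrak p_+$-invariant) vector in degrees $1,\dots,k$. Equivalently, on $G/P$ there is no invariant operator of order $1,\dots,k$ from $V$ to any module.

Here and below, *order* means weighted order, in which $\mathfrak g_{-i}$ counts as $i$. For $r=1$ it is the usual order. Operators $V\to W$ of order at most $j$ have symbols in
$$S_j=\mathcal U_j\otimes V^*\otimes W .$$

A **quantization of $(V,W)$ through order $k$** is a family of bidifferential operators $Q_j:S_j\times V\to W$, $0\le j\le k$, such that $Q_j(\tau,\cdot)$ has order at most $j$ and symbol $\tau$. It identifies $\bigoplus_{j\le k}\Gamma(S_j)$ with the operators of order at most $k$. It is **natural** if it is given on all geometries by one universal formula, in the sense of Section 4.

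Choose a Cartan subalgebra of $\mathfrak g^{\mathbb C}$ inside $\mathfrak g_0^{\mathbb C}$, and positive roots containing the set $\Delta_+$ of roots of $\mathfrak p_+$. Let $\rho$ be half the sum of all positive roots, and let $\mathcal W_0$ be the Weyl group of $\mathfrak g_0^{\mathbb C}$. Put
$$\chi(\mu)=\frac{\sum_{w\in \mathcal W_0}\operatorname{sgn}(w)e^{w(\mu+\rho)}}{\sum_{w\in \mathcal W_0}\operatorname{sgn}(w)e^{w\rho}} .$$
For $\mathfrak g_0$-integral $\mu$, this is zero if $\mu+\rho$ is $\mathfrak g_0$-singular. Otherwise it is an irreducible character up to sign. For $\mathfrak g_0$-dominant integral $\lambda$ and $d\ge1$, define
$$J_d(\lambda)=\sum_\beta\chi(\lambda-m_\beta\beta),\qquad m_\beta=\langle\lambda+\rho,\beta^\vee\rangle,$$
where the sum is over $\beta\in\Delta_+$ with $m_\beta\in\mathbb Z_{>0}$ and $m_\beta\,\beta(H)=d$.

**Theorem A.** *Let $V,W$ be modules and $k\ge1$. The following are equivalent.*

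(a) *For every $t\in\mathbb C$, the pair $(V[t],W[t])$ has a natural quantization through order $k$, and its coefficients can be chosen polynomial in $t$.*

(b) *For some $t$ such that $V[t]$ is $k$-generic, $(V[t],W[t])$ has a $\mathfrak g$-equivariant quantization through order $k$ on the big cell of $G/P$.*

(c) *On $G/P$ there is no nonzero $G$-invariant differential operator $S_j\to S_i$ with $0\le i<j\le k$.*

(d) *$S_i^\dagger$ is $(k-i)$-generic for $0\le i<k$.*

(e) *$J_d(\lambda)=0$ whenever $\lambda$ is the highest weight of a constituent of $S_i[n]$, $d\geq1$ and $i+d\le k$.*

Call $\delta$ **critical** (through order $k$) if these conditions fail for $(V,W[\delta])$. By Lemma 1 below, there are finitely many critical $\delta$, and $V[t]$ is $k$-generic for all but finitely many $t$.

Thus for non-critical $\delta$ a natural quantization exists for every $t$. For critical $\delta$, even a flat one can exist only for the finitely many $t$ at which $V[t]$ carries an invariant operator of order between $1$ and $k$.

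**Theorem B.** *Let $R,V,W$ be modules with $k=h_W-h_R-h_V\in\mathbb Z_{\ge0}$. Suppose that $V$ or $R$ is $k$-generic. Then the $G$-invariant bidifferential operators $R\times V\to W$ on $G/P$ form a space of dimension $\dim\operatorname{Hom}_{G_0}(R,S_k)$. Each of them extends to a natural operator on all geometries.*

The genericity hypothesis cannot be dropped. In four-dimensional conformal geometry, $(\tau,f)\mapsto\tau\,\Delta^3f$, with $\tau$ a function, has no natural extension by Graham's theorem [G].

## 3. The first singular vector

We use Jantzen's sum formula ([J, Lemma 3 and Satz 2]; see also [X, Theorem 3.2]). It states the following. Let $V^*$ be $\mathfrak g_0$-irreducible with highest weight $\lambda$. Then $\mathcal M(V)$ has submodules $\mathcal M^1\supset\mathcal M^2\supset\cdots$, with $\mathcal M^1$ the maximal proper submodule, such that
$$\sum_{s\ge1}\operatorname{ch}\mathcal M^s=\operatorname{ch}\mathcal U(\mathfrak g_-)\cdot\sum_{d\ge1}J_d(\lambda).\tag{1}$$

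**Lemma 1.** *A module $V$ is $k$-generic if and only if $J_d(\lambda)=0$ for $1\le d\le k$ and all highest weights $\lambda$ of $V^*$. For any $V$, the module $V[t]$ is $k$-generic for all but finitely many $t$.*

*Proof.* We may assume that $V$ is $\mathfrak g_0$-irreducible. A singular vector of positive degree generates a proper submodule, so it lies in $\mathcal M^1$. Conversely, the vectors of lowest degree in $\mathcal M^1$ are singular. Hence the lowest degree on the left of (1) is the lowest positive degree of a singular vector. On the right it is the least $d$ with $J_d(\lambda)\ne0$.

Twisting $V$ by $[t]$ replaces $\lambda$ by $\lambda+t\zeta$, where $\zeta=\frac1n\sum_{\beta\in\Delta_+}\beta$. Since $\langle\zeta,\beta^\vee\rangle>0$ for all $\beta\in\Delta_+$, only finitely many $t$ give some $m_\beta\in\{1,\dots,k\}$. ∎

Since $(S_i^\dagger)^*=S_i[n]$, this proves **(d) ⇔ (e)**.

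## 4. Universal formulas

For $X\in\mathfrak g$ put $\hat X=\omega^{-1}(X)$. Then
$$[\hat X,\hat Y]=\widehat{[X,Y]}-\omega^{-1}(\kappa(X,Y)),\qquad \kappa(\mathfrak p,\cdot)=0.\tag{2}$$
A section of $V$ is an equivariant function $f:\mathcal G\to V$. Its components $f_\phi=\langle\phi,f\rangle$, $\phi\in V^*$, satisfy $\hat Zf_\phi=f_{Z\phi}$ for $Z\in\mathfrak p$. The same holds for the components $\kappa_\psi$ of the curvature.

Let $\mathcal A$ be the algebra of polynomials in the expressions $\hat X_1\cdots\hat X_m\kappa_\psi$, $m\geq0$. Two polynomials are identified if they agree on every geometry. The group $P$ acts on $\mathcal A$ by right translation, and $Z\in\mathfrak p$ acts as $\hat Z$. Grade $\mathcal A$ by the eigenvalues of $-H$.

By (2), elements of $\mathfrak p$ can be moved to the right without producing curvature terms. So $\mathcal A$ is generated by the expressions with all $X_i\in\mathfrak g_-$. By regularity these generators have positive degree, and they span a finite-dimensional space in each degree. Hence
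$$\mathcal A=\mathbb C\oplus\mathfrak m,\qquad \mathfrak m=\bigoplus_{d>0}\mathcal A_d,\qquad\dim\mathcal A_d<\infty .$$
The ideal $\mathfrak m$ is generated by the curvature and its derivatives. It is $P$-stable and vanishes on $G/P$.

Let $\mathcal D(V)$ be the space of $\mathcal A$-linear combinations of expressions $\hat X_1\cdots\hat X_mf_\phi$. Two of them are identified if they agree for all geometries and all $f$. Again $P$ acts by right translation. For $u\in\mathcal U(\mathfrak g_-)$, define $\hat u$ by symmetrization, that is, by linearity and $\widehat{X^m}=\hat X^m$ for $X\in\mathfrak g_-$.

**Lemma 2.** *The map $a\otimes u\otimes\phi\mapsto a\,\hat uf_\phi$ is a $G_0$-equivariant bijection $\mathcal A\otimes\mathcal M(V)\to\mathcal D(V)$. Under it, $Z\in\mathfrak p_+$ acts by*
$$Z(a\otimes m)=Za\otimes m+a\otimes Zm+a\,c(Z,m),\qquad c(Z,m)\in\mathfrak m\otimes\mathcal M(V).\tag{3}$$
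*For $V[t]$, this action is polynomial in $t$.*

*Proof.* Equivariance is clear.

By (2) and the Leibniz rule, interchanging two letters in $\hat X_1\cdots\hat X_mf_\phi$ changes it by an $\mathcal A$-combination of shorter words. A last letter in $\mathfrak p$ can be absorbed into $\phi$. Induction on $m$ gives surjectivity.

The same steps bring $X_1\cdots X_m\otimes\phi\in\mathcal M(V)$ to symmetrized Poincaré–Birkhoff–Witt form, and all additional terms have coefficients in $\mathfrak m$. This gives (3). The parameter $t$ enters only through the action of $\mathfrak g_0$ on $\phi$, which is affine in $t$.

For injectivity, fix a point $v$ of the bundle $\mathcal G$ of any geometry. The points $\mathrm{Fl}^{\hat X}_1(v)$, for small $X\in\mathfrak g_-$, form a local section of $\mathcal G\to M$. The function $f$ can be prescribed freely along this section, and the numbers $\hat uf_\phi(v)$ are its Taylor coefficients. So an expression that vanishes for all $f$ has all its coefficients zero at $v$. ∎

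In the same way, the bilinear expressions in sections of $R$ and $V$ form the space
$$\mathcal D(R,V)=\mathcal D(R)\otimes\mathcal M(V)=\mathcal A\otimes\mathcal M(R)\otimes\mathcal M(V).$$
By the Leibniz rule, (3) holds here with $a\in\mathcal D(R)$. We grade these spaces by total degree, which $\mathfrak g_i$ lowers by $i$.

A **natural operator** $V\to W$ is an element of $(\mathcal D(V)\otimes W)^P$. A **natural pairing** $R\times V\to W$ is an element of $(\mathcal D(R,V)\otimes W)^P$. These are exactly the universal formulas whose output is a section of $W$, so they are closed under composition.

Reduction modulo $\mathfrak m$ gives their values on $G/P$. As usual, evaluation at the origin identifies the $G$-invariant bidifferential operators on $G/P$ with $(\mathcal M(R)\otimes\mathcal M(V)\otimes W)^P$. It identifies the $\mathfrak g$-equivariant ones on the big cell with the $\mathfrak p$-invariants. The same holds for linear operators.

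**Symbols.** For $m\in\mathcal M(V)_i$ and $Z\in\mathfrak p_+$, the element $Z(1\otimes m)$ has total degree less than $i$. It therefore lies in $\mathcal A\otimes\mathcal M(V)_{<i}$. Consequently:

> (∗) If a natural pairing has order at most $i$ in $V$, its component in $\mathcal D(R)\otimes\mathcal M(V)_i\otimes W=\mathcal D(R)\otimes S_i$ is a natural operator $R\to S_i$.

This component is the symbol of order $i$. The same statement holds on the flat model.

Suppose $h_R=h_{S_j}$. Invariance under $H$ then forces a pairing $B:R\times V\to W$ to have total degree $j$. So $B$ has order at most $j$ in $V$, and its symbol of order $j$ is an equivariant linear map. We denote this map by $\sigma(B):R\to S_j$. A quantization is a family of pairings $Q_j$ with $\sigma(Q_j)=\mathrm{id}$.

## 5. Lifting from the flat model

The flat case of the next lemma is a truncated form of a familiar fact about tensor products with irreducible Verma modules; compare [EV]. The point is that it survives in the presence of curvature.

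**Lemma 3.** *Let $V$ be $k$-generic. Let $Y=\mathcal D(R)$ or $Y=\mathcal M(R)$, and put $N=Y\otimes\mathcal M(V)$. Let $\pi:N\to Y\otimes V^*$ be the projection onto degree zero in the second factor. For $d\le k$, it restricts to a $G_0$-equivariant bijection*
$$\pi:N_d^{\mathfrak p_+}\longrightarrow Y_d\otimes V^* .$$

*Proof.* Let $C=\bigoplus_e\operatorname{Hom}(\mathcal U(\mathfrak p_+)_e,V^*)$, with $\mathfrak p_+$ acting by $(Zc)(u)=c(uZ)$. Its invariants are $C_0=V^*$.

Define $s:\mathcal M(V)\to C$ by letting $s(m)(u)$ be the degree zero part of $um$. This is a graded $\mathfrak p_+$-map, and it is the identity in degree zero. A nonzero element of lowest degree in $\ker s$ is singular. So $s$ is injective in degrees at most $k$. Since the dimensions agree, it is bijective in those degrees.

Now define
$$\Phi:N\to Y\otimes C,\qquad\Phi(x)(u)=\pi(ux).$$
This map preserves degree. It is $\mathfrak p_+$-linear if $\mathfrak p_+$ acts on $Y\otimes C$ through $C$ alone. We claim that $\Phi$ is bijective in degrees at most $k$.

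Consider the graded subspaces
$$F^{a,e}=\mathfrak m^{a+1}Y+(\mathfrak m^aY)_{\le e},\qquad a\ge0,\ e\ge-1,$$
where $\mathfrak mY=0$ in the flat case. In degrees at most $k$ they form a finite chain from $0$ to $Y$.

Each $\mathfrak m^aY$ is $\mathfrak p_+$-stable, and $\mathfrak p_+$ lowers degree. So (3) shows that $F^{a,e}\otimes\mathcal M(V)$ is a $\mathfrak p_+$-submodule of $N$. It also shows that $\mathfrak p_+$ acts on $(F^{a,e}/F^{a,e-1})\otimes\mathcal M(V)$ through the second factor alone. Hence $\Phi$ maps $F^{a,e}\otimes\mathcal M(V)$ into $F^{a,e}\otimes C$, and induces $\mathrm{id}\otimes s$ on successive quotients. The claim follows.

Therefore $\Phi$ identifies $N_d^{\mathfrak p_+}$ with $Y_d\otimes C_0$. Finally, $\Phi(x)(1)=\pi(x)$, and $\pi$ is $G_0$-equivariant. ∎

**Proof of Theorem B.** The statement is symmetric in $R$ and $V$, so let $V$ be $k$-generic. Tensor the bijections of Lemma 3 with $W$ and take $G_0$-invariants. The flat pairings are identified with
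$$(\mathcal M(R)_k\otimes V^*\otimes W)^{G_0}=\operatorname{Hom}_{G_0}(R,S_k),$$
and the natural pairings with $(\mathcal D(R)_k\otimes V^*\otimes W)^{G_0}$.

These identifications commute with reduction modulo $\mathfrak m$. The reduction $\mathcal D(R)\to\mathcal M(R)$ has the $G_0$-equivariant section $m\mapsto1\otimes m$. So every flat pairing lifts. ∎

Taking $\mathfrak g_0$-invariants instead shows, under the same hypothesis, that
$$\dim\{\mathfrak g\text{-equivariant flat pairings }R\times V\to W\}=\dim\operatorname{Hom}_{\mathfrak g_0}(R,S_k).\tag{4}$$

**Corollary 4.** *Let $R\subset S_j$ be a submodule and let $V$ be $j$-generic. Suppose that on $G/P$ there is no nonzero invariant operator $R\to S_i$ with $i<j$. Then there is a natural pairing $B:R\times V\to W$ such that $\sigma(B)$ is the inclusion.*

*Proof.* If a nonzero flat pairing has $\sigma=0$, then by (∗) its highest nonzero symbol is an invariant operator $R\to S_i$ with $i<j$. So $\sigma$ is injective on flat pairings. By the dimension count in Theorem B, it maps onto $\operatorname{Hom}_{G_0}(R,S_j)$. Lift the preimage of the inclusion by Theorem B. ∎

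## 6. Proof of Theorem A

The modules $S_j$ are the same for all the pairs $(V[t],W[t])$. We have proved (d) ⇔ (e), and **(a) ⇒ (b)** follows from Lemma 1.

**(b) ⇒ (d).** Let $Q_0,\dots,Q_k$ be as in (b). Suppose that $\mathcal M(S_i^\dagger)$ has nonzero singular vectors of degree $d$, where $1\le d\le k-i$. Put $j=i+d$.

Define the module $R$ so that $(R^\dagger)^*$ is the space of these singular vectors. Its inclusion in $\mathcal M(S_i^\dagger)$ defines a nonzero invariant operator $S_i^\dagger\to R^\dagger$ on $G/P$. The transpose is a nonzero invariant operator $T:R\to S_i$, and $h_R=h_{S_i}-d=h_{S_j}$.

Consider the map $\sigma$ from the $\mathfrak g$-equivariant pairings $R\times V[t]\to W[t]$ to $\operatorname{Hom}_{\mathfrak g_0}(R,S_j)$. It is onto, because it sends $(\tau,f)\mapsto Q_j(\varphi\tau,f)$ to $\varphi$. By (4) it is therefore injective.

But $(\tau,f)\mapsto Q_i(T\tau,f)$ is a nonzero pairing, since its symbol of order $i$ is $T$. It has $\sigma=0$, since $i<j$. This is a contradiction.

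**(d) ⇒ (c).** The transpose of a nonzero invariant operator $S_j\to S_i$ gives a nonzero singular vector of degree $j-i$ in $\mathcal M(S_i^\dagger)$.

**(c) ⇒ (a).** We construct polynomial families $Q_{j,t}$ by induction on $j\le k$. For $j=0$ take the tautological pairing. Suppose that $Q_{i,t}$ has been constructed for all $i<j$.

The space
$$E=(\mathcal A\otimes\mathcal M(S_j)\otimes\mathcal M(V[t])\otimes W[t])^{G_0}$$
does not depend on $t$, because the two twists cancel. It lies in total degree $j$, so it is finite-dimensional. For $B\in E$, the conditions
$$ZB=0\quad(Z\in\mathfrak p_+),\qquad\sigma(B)=\mathrm{id}$$
form a finite linear system. By Lemma 2 its coefficients are polynomial in $t$.

By Lemma 1 and Corollary 4, the system is solvable for all but finitely many $t$. Comparing the generic ranks of its matrix and its augmented matrix, we see that it is solvable over $\mathbb C(t)$. Clearing denominators gives a polynomial family $B_t$ of natural pairings with
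$$\sigma(B_t)=q(t)\,\mathrm{id},\qquad0\ne q\in\mathbb C[t].$$
Choose such a family with $\deg q$ minimal. We show that $q$ is constant.

Suppose $q(t_0)=0$. Then $B_{t_0}$ has order at most $j-1$ in its second argument. By (∗), its symbol of order $j-1$ is a natural operator $T_{j-1}:S_j\to S_{j-1}$. Subtracting $Q_{j-1,t_0}(T_{j-1}\tau,f)$ lowers the order. Continuing in this way gives natural operators $T_i:S_j\to S_i$ with
$$B_{t_0}(\tau,f)=\sum_{i<j}Q_{i,t_0}(T_i\tau,f).$$

The $T_i$ act between bundles that do not depend on $t$. Therefore
$$B'_t(\tau,f)=B_t(\tau,f)-\sum_{i<j}Q_{i,t}(T_i\tau,f)$$
is a natural pairing for every $t$, and is polynomial in $t$. It satisfies $B'_{t_0}=0$ and $\sigma(B'_t)=q(t)\,\mathrm{id}$.

The family $B'_t/(t-t_0)$ is again polynomial. It satisfies the invariance equations for $t\ne t_0$, and hence for all $t$. Its symbol is $\frac{q(t)}{t-t_0}\,\mathrm{id}$, which contradicts minimality.

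So $q$ is a nonzero constant, and we take $Q_{j,t}=B_t/q$. ∎

For $r>1$, the theorem also yields quantizations of ordinary symbols.

**Corollary 5.** *Suppose the conditions of Theorem A hold with $k=r\ell$. Then for each $m\le\ell$, the ordinary principal symbol map onto $\Gamma(S^mTM\otimes V^*\otimes W)$ has a differential right inverse intrinsic to the geometry.*

*Proof.* Let $\mathrm{Diff}^m$ be the space of operators of ordinary order at most $m$. They have weighted order at most $k$. Their weighted symbols of order $j$ are the sections of $S_j^m\subset S_j$, the span of the symmetrized monomials of length at most $m$. The longer monomials span a $G_0$-invariant complement.

Let $\Psi_m$ be the inverse of $\bigoplus_j Q_j$, followed by the projection to $\bigoplus_j\Gamma(S_j^m)$. On $\mathrm{Diff}^m$ it induces the identity on weighted symbols. So its restriction to $\mathrm{Diff}^m$ is triangular and has a differential inverse.

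Thus $\Pi=(\Psi_{m-1}|_{\mathrm{Diff}^{m-1}})^{-1}\Psi_{m-1}$ is an intrinsic projection $\mathrm{Diff}^m\to\mathrm{Diff}^{m-1}$. The operator $D-\Pi D$ depends only on the principal symbol of $D$, and has that symbol. ∎

## 7. Explicit critical sets

Condition (e) can be checked separately for each constituent of $S_0[n]=V^*\otimes W[n]$. Fix one, with highest weight $\nu$. Replacing $W$ by $W[\delta]$ replaces $\nu$ by $\nu-\delta\zeta$.

Say that $\lambda$ has *level $i$* if it is a highest weight in the tensor product of $\mathcal U_i$ with this constituent. Call $\nu$ *critical* if $J_d(\lambda)\neq0$ for some $\lambda$ of level $i$ and some $d$ with $i+d\le k$.

### 7.1 All AHS structures

**Proposition 6.** *If $r=1$ and $\nu$ is critical, then $\langle\nu+\rho,\beta^\vee\rangle\in\{1,\dots,2k-1\}$ for some $\beta\in\Delta_+$. Hence each constituent of $V^*\otimes W$ contributes at most $n(2k-1)$ critical shifts through order $k$.*

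*Proof.* A weight of level $i$ has the form $\lambda=\nu-\alpha_1-\dots-\alpha_i$ with $\alpha_s\in\Delta_+$. For $\alpha,\beta\in\Delta_+$ we have $\langle\alpha,\beta^\vee\rangle\in\{0,1,2\}$, because $\alpha+\beta$ is not a root and $G_2$ has no $|1|$-grading.

If $J_d(\lambda)\ne0$, then $\langle\lambda+\rho,\beta^\vee\rangle=d$ for some $\beta\in\Delta_+$. So $\langle\nu+\rho,\beta^\vee\rangle$ is an integer between $d$ and $d+2i\le2k-1$. ∎

### 7.2 Comparison with Čap–Šilhan

Take conformal geometry in dimension $n=2m\ge6$, with $V^*\otimes W=\mathfrak g_{-1}$ and $k=2$. The lists in [ČŠ, §3.6] exclude seventeen shifts for large $n$. The exact set is
$$\{-2,\ -4,\ -\tfrac n2-2,\ -n,\ -n-1,\ -n-2,\ -n-3,\ -n-4\}.$$

To see this, write $\lambda+\rho=(a\,|\,b_1,\dots,b_m)$ and $B=\{\pm b_1,\dots,\pm b_m\}$. The roots in $\Delta_+$ are $e_0\pm e_p$. The corresponding reflections replace $b_p$ by $\mp a$. Hence $J_d(\lambda)\ne0$ exactly when $a-d\in B$ and either $a\notin B$ or $d=2a$. (Two terms occur only when $a=d$, and they do not cancel.)

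At level $i$ we have $a=-m-1-\delta-i$. The cases are as follows.

| Level, type | Non-negative elements of $B$ | Critical $a$ |
|---|---|---|
| $0$, vector | $0,\dots,m-2,\ m$ | $1-m,\ 1,\ m-1,\ m+1,\ m+2$ |
| $1$, $S^2_0$ | $0,\dots,m-2,\ m+1$ | $-m,\ m-1,\ m+2$ |
| $1$, $\Lambda^2$ | $0,\dots,m-3,\ m-1,\ m$ | $2-m,\ m-2,\ m+1$ |
| $1$, scalar | $0,\dots,m-1$ | $m$ |

Solving for $\delta$ gives the stated set.

### 7.3 Geometries of type A

Let $\mathfrak g^{\mathbb C}$ be special linear, and write $\lambda+\rho$ as a sequence of blocks $B_1|B_2|\cdots$. A term of $J_d$ interchanges two entries of different blocks. It is nonzero exactly when no block acquires a repeated entry. Different nonzero terms give different sequences of blocks, so they cannot cancel. Therefore:

> (∗∗) $J_d(\lambda)\ne0$ if and only if there are $s<u$, $x\in B_s\setminus B_u$ and $y\in B_u\setminus B_s$ with $x-y\in\mathbb Z_{>0}$ and $(x-y)(u-s)=d$.

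**Proposition 7 (projective structures, arbitrary bundles).** *Write $\nu+\rho=(a\,|\,b_1,\dots,b_n)$. Put $g_1=\infty$, and $g_p=b_{p-1}-b_p-1$ for $p>1$. Then $\nu$ is critical if and only if, for some $p$ with $g_p\ge1$,*
$$a-b_p\in\{1,2,\dots,k-1+\min(k,g_p)\}.$$

*Proof.* By Pieri's rule, the weights of level $i$ have $\lambda+\rho=(a-i\,|\,b+c)$, with integers $0\le c_p\le g_p$ and $\sum c_p=i$. By (∗∗), $\nu$ is critical exactly when, for some such $c$, the number $a-i$ is not an entry of $b+c$ and
$$a-i=b_p+c_p+d,\qquad d\ge1,\quad i+d\le k.$$

Suppose this holds. Take the least $p$ for which $a-i$ exceeds $b_p+c_p$; this only decreases $d$. There are two cases.

- If $c_p<g_p$, then $a-b_p=(i+d)+c_p$ lies in the stated range.
- If $c_p=g_p$, then $p>1$ and $a-i=b_{p-1}+d-1$. Minimality of $p$ gives $c_{p-1}\ge1$, so $g_{p-1}\ge1$ and $i\ge1$. Then $a-b_{p-1}=i+d-1\in\{1,\dots,k-1\}$.

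Conversely, let $m=a-b_p$ lie in the stated range. If $p=1$, take $c_1=i=\lfloor(m-1)/2\rfloor$ and $d=m-2i$. If $p>1$, take $d=1$, $i=\min(m,k)-1$, $c_p=\max(0,m-k)$ and $c_1=i-c_p$. In the second case $c_p<g_p$, so $a-i$ is not an entry of $b+c$. ∎

For densities only $p=1$ contributes, and we recover the $2k-1$ classical projective resonances (see [M, §3]).

**Proposition 8 (Grassmannian structures, densities).** *Let the blocks have sizes $p\le q$; this includes almost quaternionic structures. Let $\nu=w\,\omega_p$, where $\omega_p$ is the $p$th fundamental weight. Then $\nu$ is critical if and only if*
$$w\in\mathbb Z,\qquad2-2\min(k,p)\le w\le2k-2 .$$

*Proof.* By Cauchy's formula, the weights of level $i$ correspond to partitions $\mu$ of $i$ with $\ell\le p$ rows. Put
$$y_s=\mu_s+1-s,\qquad Y=\{y_s:s\ge1\},\qquad\theta(z)=w+1-z.$$
The two blocks are $\{\theta(y_1),\dots,\theta(y_p)\}$ and $\{y_1,\dots,y_q\}$.

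Condition (∗∗) asks for $s\le p$ and $u\le q$ such that $d=w+1-y_s-y_u$ is a positive integer and $\theta(y_s),\theta(y_u)\notin Y$. Here we used $\theta(y_s)>y_q$ and $\theta(y_u)>y_p$ to replace the finite sets by $Y$.

Suppose this holds with $i+d\le k$. Then $w\in\mathbb Z$ and $w+1\le2i+d\le2k-1$. The set $Y$ contains every integer $\le-\ell$, so $\theta(y_s),\theta(y_u)\ge1-\ell$. Hence
$$w+1=\theta(y_s)+\theta(y_u)-d\ge2-2\ell-d\ge3-2k$$
and
$$w+1=\theta(y_s)+y_s\ge1-\ell+y_p\ge3-2p .$$
The last step uses $y_p\ge2-p$ when $\ell=p$.

Conversely, for $w\ge0$ take $\mu=(\lfloor w/2\rfloor)$ and $s=u=1$. For $w<0$ write $-w=2i+d-1$ with $d\in\{1,2\}$. Take $\mu=(1^i)$ and $s=u=i+d\le\min(k,p)$. Then $\theta(y_s)=1-i\notin Y$. ∎

**Proposition 9 (CR structures, densities).** *Let the blocks have sizes $1,N,1$ with $N\ge2$, and let $\nu=w\,\omega_1+w'\omega_{N+1}$. Then $\nu$ is critical if and only if one of the following holds:*

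- *$w$ or $w'$ is an integer in $[0,2k-2]$;*
- *$w+N$ or $w'+N$ is an integer of absolute value at most $k-2$;*
- *$w+w'+N+1\in\{1,\dots,k-1\}$.*

*Proof.* Decompose $\mathcal U(\mathfrak g_-)\cong S(\mathbb C^N)\otimes S(\mathbb C^{N*})\otimes S(\mathfrak g_{-2})$ into trace-free parts. The weights of level $i=p+q+2s$, with $p,q,s\geq0$, have
$$\lambda+\rho=(w+N-p-s\ |\ N-1+p,\,N-2,\dots,1,\,-q\ |\ -1-w'+q+s).$$
We apply (∗∗) to each pair of blocks.

The two outer blocks give $w+w'+N+1=i+m$ with $m\ge1$ and $i+2m\le k$. This is the third condition.

For the first two blocks, $x=w+N-p-s$ must be an integer that is not in the middle block. We may take $y$ to be the next smaller entry of that block. There are three cases.

- If $x>N-1+p$, then $w=2p+s+d-1$. Subject to $i+d\le k$, this takes exactly the values $0,\dots,2k-2$.
- If $N-1\le x<N-1+p$, then $p\ge1$ and $0\le w\le2p+s-2$. This gives no new value.
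- If $x\le0$, then $y=-q$, $1\le d\le q$ and $w+N=p+s+d-q$. This has absolute value at most $k-2$. All such values occur with $s=0$, $d=1$, and $p=0$ or $q=1$.

The last two blocks give the same conditions for $w'$. ∎

For operators from a density bundle to itself, $w=w'=-N-1$, which is critical exactly when $k\ge3$. So a CR-invariant quantization of Heisenberg symbols exists through order two for every density weight. Through order three it exists for at most finitely many $t$, even on the sphere. By contrast, Proposition 6 shows that the shift $\delta=0$ is never critical for densities on AHS structures.

## 8. Scope

Theorem A concerns quantization of all symbols through a given order. For a single symbol type, when other types may be critical, Theorem B and Corollary 4 reduce the curved problem to the flat one for all but finitely many $t$.

At a critical shift, I do not decide which of the finitely many non-generic $t$ admit a quantization. Graham's example shows that the flat and curved answers for an individual symbol can differ there.

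## References

[B] M. Bordemann, *Sur l'existence d'une prescription d'ordre naturelle projectivement invariante*, arXiv:math/0208171.

[ČŠ] A. Čap, J. Šilhan, *Equivariant quantizations for AHS-structures*, Adv. Math. 224 (2010); arXiv:0904.3278.

[ČSl] A. Čap, J. Slovák, *Parabolic Geometries I: Background and General Theory*, AMS, 2009.

[CO] C. H. Conley, V. Ovsienko, *Linear differential operators on contact manifolds*, arXiv:1205.6562.

[DLO] C. Duval, P. Lecomte, V. Ovsienko, *Conformally equivariant quantization: existence and uniqueness*, Ann. Inst. Fourier 49 (1999), 1999–2029.

[EV] P. Etingof, A. Varchenko, *Exchange dynamical quantum groups*, Comm. Math. Phys. 205 (1999), 19–52.

[G] C. R. Graham, *Conformally invariant powers of the Laplacian, II: Nonexistence*, J. London Math. Soc. 46 (1992), 566–576.

[H] S. Hansoul, *Existence of natural and projectively equivariant quantizations*, arXiv:math/0601518.

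[J] J. C. Jantzen, *Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren*, Math. Ann. 226 (1977), 53–65.

[K] J. Kroeske, *Invariant bilinear differential pairings on parabolic geometries*, thesis, University of Adelaide, 2008; arXiv:0904.3311.

[LO] P. Lecomte, V. Ovsienko, *Projectively equivariant symbol calculus*, Lett. Math. Phys. 49 (1999), 173–196.

[M] J.-P. Michel, *Conformally equivariant quantization – a complete classification*, SIGMA 8 (2012), 022; arXiv:1102.4065.

[MR] P. Mathonet, F. Radoux, *Existence of natural and conformally invariant quantizations of arbitrary symbols*, arXiv:0811.3710.

[Š] J. Šilhan, *Conformally invariant quantization – towards complete classification*, arXiv:0903.4798.

[X] W. Xiao, *Jantzen coefficients and blocks of category $\mathcal O^{\mathfrak p}$*, arXiv:2004.08756.
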